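\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathbf H^3}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\FF}{\mathcal F}
\newcommand{\Nov}{\widehat\Lambda_\xi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Novikov homology and upper bounds for knots]{Novikov homology and upper bounds in circle-valued Morse theory for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot with exterior $M$ and group $G$, and let $\xi:G\to\Z$ be the abelianization. A Morse map $S^3\setminus K\to S^1$ is {\it regular} if near $K$ it is the angular coordinate of a tubular neighborhood. The least number of critical points of a regular map is the {\it Morse--Novikov number} $\MN(K)$ \cite{PRW}.

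Goda and Pajitnov \cite{GP} estimated this number from below by Novikov homology twisted with a linear representation of $G$. At the end of their paper they turn to the Novikov completion $\Nov$ of $\Z G$ itself, from which they expect the best lower bounds. Let $\nu(K)$ be the least number of generators of the $\Nov$-module $H_1(M;\Nov)$. A minimal Morse map has only critical points of indices $1$ and $2$, in equal numbers \cite{PRW}. The Novikov complex \cite{P95} therefore gives
\begin{equation}\label{nov}
2\nu(K)\le \MN(K).
\end{equation}
All the twisted inequalities of \cite{GP} are consequences of this one.

The case $\nu=0$ is understood. By theorems of Stallings, Bieri--Neumann--Strebel and Sikorav, it occurs only for fibred knots (see \cite{CEP}). Friedl and Vidussi \cite{FV} proved that finite representations suffice to detect fibering. In dimension at least six there are also sharpness theorems for non-zero Novikov homology, beginning with Farber's \cite{Fa}, but they use the Whitney trick. For knots, $\MN$ is additive \cite{Ba} and is at most twice the tunnel number \cite{P10}. To our knowledge, the literature contains no upper bound for it in terms of non-zero Novikov homology.

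We prove two such converses to \eqref{nov}. Throughout, $C$ denotes a universal constant, whose value may change from line to line.

\begin{theo}\label{A}
Every hyperbolic knot $K$ of genus $g$ has a regular Morse map all of whose regular fibres have total genus at most $C\,(g+\nu(K))$.
\end{theo}

\begin{theo}\label{B}
There is a function $\Phi$ with the following property. If $K$ is a hyperbolic knot of genus $g$ whose complement has no closed geodesic shorter than $\varepsilon$, then
$$2\nu(K)\le \MN(K)\le\Phi(\nu(K),g,\varepsilon).$$
\end{theo}

Thus, for fixed $g$ and $\varepsilon$, the Morse--Novikov numbers of a family of knots are bounded if and only if their Novikov homology modules have a bounded number of generators. Proposition \ref{pieces} gives a bound for $\MN(K)$ with no assumption on geodesics, in terms of $g$, $\nu$ and a number of closed incompressible surfaces. We have not been able to remove $g$ or $\varepsilon$ from Theorem \ref{B}.

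The difficulty is that the complement of a Seifert surface can be the exterior of an arbitrarily complicated handlebody, so one has to bound a Heegaard genus by algebra. Heegaard genus can exceed the rank of the fundamental group \cite{Li}. The closest earlier result is that of Biringer and Souto \cite{BS}, who bound the genus of a hyperbolic $3$-manifold in terms of its rank and injectivity radius; see \cite{Ze} for the arithmetic case. Their method uses a graph formed by generators of the group. A generator of Novikov homology is an infinite linear combination of paths and provides no such graph. For finite linear combinations, Avramidi and Delzant \cite{AD} obtained lower bounds in terms of the injectivity radius. Their treatment of a group ring element as a ball in hyperbolic space suggested our Section 4.

In Section 2 we use Bergman's theory of coproducts to pass from Novikov homology to the complement of a Seifert surface. In Section 3 the result is converted into a random system of finitely supported generators, in the spirit of the theory of cost \cite{Ga}. Section 4 contains the main estimate, an analogue for modules of Bers' area inequality \cite{Be}. The two theorems are proved in Sections 5 and 6, and Section 7 states a conjecture. For standard facts on Kleinian groups we refer to \cite{MT}.

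\section{Novikov homology and coproducts of rings}

From now on $K$ is hyperbolic of genus $g$, and $\nu=\nu(K)$, $w=g+\nu$. Fix a minimal genus Seifert surface $R$. Let $N$ be $M$ cut along $R$, and let $R_\pm\subset\partial N$ be the two copies of $R$. Then $N$ is irreducible, $\pi_1N$ contains no $\Z^2$, and every closed surface in $N$ separates.

Modules are left modules. If $V$ is a compact connected manifold with $\partial V\ne\emptyset$, then $H_1(V,\partial V;\Z\pi_1V)$ is finitely presented. For any ring homomorphism $\Z\pi_1V\to A$ we have $H_1(V,\partial V;A)=A\otimes H_1(V,\partial V;\Z\pi_1V)$.

The group $G$ is locally indicable. Hence the Linnell ring of $\Q G$ is a Hughes-free division ring \cite{JL}. For $S\le G$ we write $D(S)$ for the division subring generated by $S$.

\begin{defi}
For a finitely generated module $B$ over a ring $A$, put
$$s_A(B)=\inf\{\,b-a\mid \text{there is an epimorphism } A^b\to B\oplus A^a\,\}.$$
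\end{defi}

If $A$ is a subring of a division ring, then $s_A(B)\ge0$, with equality only for $B=0$. Indeed, an epimorphism $A^b\to A^a$ with $b\le a$ becomes an isomorphism over the division ring, so $b=a$ and it is injective.

\begin{lemm}\label{berg}
Consider a finite tree with non-zero rings $A_v$ at the vertices and division rings on the edges, each embedded in the two adjacent vertex rings. Let $A$ be the amalgamated coproduct. For finitely generated $A_v$-modules $B_v$,
$$s_A\Big(\bigoplus_v A\otimes_{A_v}B_v\Big)\ge\sum_v s_{A_v}(B_v).$$
\end{lemm}

\begin{proof}
By \cite[Proposition 2.1]{Bg}, factors embed in the coproduct and modules embed in the induced modules. By induction we may therefore assume that $A$ is the coproduct of $A_1$ and $A_2$ over a division ring $A_0$.

Take an epimorphism $A^b\to A\otimes(B_1\oplus A_1^a)\oplus A\otimes B_2$. By \cite[Theorem 2.3]{Bg}, after finitely many basic transfers and transvections in the source it is induced by maps of the components $M_0,M_1,M_2$ of the source. Transvections leave the components unchanged, and a basic transfer moves a free summand of rank one from one component to another. So $M_i\oplus A_i^{a_i}\cong A_i^{b_i}$ for $i=1,2$, with $(b_1-a_1)+(b_2-a_2)\le b$. The maps $M_1\to B_1\oplus A_1^a$ and $M_2\to B_2$ are onto, since induction is faithful. Hence $s_{A_1}(B_1)+s_{A_2}(B_2)\le b-a$.
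\end{proof}

Let $\FF\subset\operatorname{int}N$ be a union of disjoint closed incompressible surfaces, possibly empty, cutting $N$ into pieces $N_v$. The {\it faces} of $N_v$ are the components of $\FF\cup R_+\cup R_-$ in its boundary.

\begin{prop}\label{local}
For each $v$ let $\Q\pi_1N_v\to A_v$ be a homomorphism to a non-zero ring. Suppose that for the group $S$ of each face of $N_v$, the restriction to $\Q S$ extends to $D(S)$. Then
$$\sum_v s_{A_v}\big(H_1(N_v,\partial N_v;A_v)\big)\le\nu .$$
\end{prop}

\begin{proof}
Put $\pi=\ker\xi$, and write $\Nov=\Z\pi((t))$ with $t$ a meridian. Since $1-t$ is invertible, $H_0(R\cup\partial M;\Nov)=0$. So $H_1(M;\Nov)$ maps onto
$$H_1(M,R\cup\partial M;\Nov)=\Nov\otimes_{\Z\pi}B,\qquad B=H_1(N,\partial N;\Z\pi).$$
As $B$ is finitely presented, this module consists of the Laurent series $\sum t^jb_j$ with $b_j\in B$. Choose generators $a_1,\dots,a_\nu$ involving no negative powers of $t$. Express a finite generating set of $B$ through them, and let $t^{-c}$, $c\ge0$, be a lower bound for the powers in the coefficients. Projecting to the degrees $0,\dots,n-1$, we see that the $\Z\pi$-module $\bigoplus_{j=0}^{n-1}t^jB$ is generated by the images of the $(n+c)\nu$ elements $t^ka_i$, $-c\le k<n$.

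The summands $t^jB$ are the modules $H_1(N^j,\partial N^j;\Z\pi)$ of $n$ consecutive copies $N^j$ of $N$ in the infinite cyclic cover. This cover is a finite tree of spaces, made of $n$ copies of each $N_v$ and two unbounded pieces. Assign $A_v$ to each copy of $N_v$. To the unbounded pieces and the edges assign the division rings of their groups. If $A$ is the coproduct, we obtain a homomorphism $\Z\pi\to A$.

Each copy of $\FF$ has $H_0(\FF;A)=0$, because $1-s$ is invertible for $s\ne1$ in an edge group. Hence $H_1(N^j,\partial N^j;A)$ maps onto
$$H_1(N^j,\partial N^j\cup\FF;A)=\bigoplus_vA\otimes_{A_v}H_1(N_v,\partial N_v;A_v).$$
Lemma \ref{berg} shows that $n$ times the sum in the statement is at most $(n+c)\nu$. Let $n\to\infty$.
\end{proof}

\section{Random generators}

Put $\G=\pi_1N$ and $S_\pm=\pi_1R_\pm$, with a base point on the annulus between $R_+$ and $R_-$. The groups $S_\pm$ are free of rank $2g$, and together they generate the image of $\pi_1\partial N$.

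To each coset $c=\gamma S_\pm$ attach the space $c\times_{S_\pm}\widehat S_\pm$, a copy of the profinite completion with its Haar measure. Let $(X,\mu)$ be the product of all these spaces, for both signs. The group $\G$ acts on $X$, preserving $\mu$ and permuting the independent coordinates. We write $\EE$ for the integral over $X$.

For $p\in E=(\Q\G)^m$, let $\deg p\in\Q$ be the augmentation of the first coordinate of $p$.

\begin{prop}\label{random}
For some $m\ge1$ there are locally constant maps $v_1,\dots,v_l:X\to E$ with values of degree zero such that
\begin{enumerate}
\item $\sum_j\mu\{v_j\ne0\}\le m+\nu+4g$;
\item for each $p\in E$ of degree zero there is a finite set $\G_p\subset\G$ such that, for every $\omega\in X$, the vector $p$ is a $\Q$-linear combination of the $\gamma v_j(\gamma^{-1}\omega)$ with $\gamma\in\G_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the crossed product of $\G$ with the ring of locally constant functions $X\to\Q$. For $x\in A$ let $\|x\|$ be the infimum of $\sum\mu(U_i)$ over all expressions $x=\sum a_i1_{U_i}b_i$ with $a_i,b_i\in A$ and $U_i$ clopen. This function is subadditive and $\|axb\|\le\|x\|$. So the sequences with $\|x_n\|\to0$ form an ideal in the ring of all sequences in $A$. Let $\mathcal A$ be the quotient.

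We claim that $\Q S\to\mathcal A$ extends to $D(S)$ for $S=S_\pm$. Since $S$ is free, $D(S)$ is the universal localization of $\Q S$ at the square matrices invertible over $D(S)$ \cite{Co,Ln}. Let $u$ be such a matrix, presenting a module $T$. We must show that $u$ is invertible over $\mathcal A$.

Kielak's theorem \cite[Theorem 5.2]{Ki} applies to any finite free $\Q S$-complex which is acyclic over $D(S)$. It gives a finite index subgroup $S'$ and an epimorphism $\psi:S'\to\Z$ such that the complex is acyclic over the Novikov completion of $\Q S'$ with respect to $\psi$. Thus a presentation matrix of $T$ over $\Q S'$, with generators $e_1,\dots,e_k$, has a left inverse over this completion. Truncate the inverse, and change the sign of $\psi$ if necessary. We get relations $e_i=\sum_jq_{ij}e_j$, where all $q_{ij}$ are supported in $\{1\le\psi\le d\}$ for some $d$. By repeated substitution, $T$ is spanned by the $he_j$ with $\psi(h)\in[0,d)+n\Z$. So $T$ is generated by $dk$ elements $e'_j$ over $S'_n=\psi^{-1}(n\Z)$, for every $n$.

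Let $U\subset X$ be the set where the coordinate at the coset $S$ lies in the closure of $S'_n$. It is $S'_n$-invariant, its $S$-translates partition $X$, and $\mu(U)\le1/n$. Since $1_{sU}e=s1_U(s^{-1}e)$, the elements $1_Ue'_j$ generate $A\otimes_{\Q S}T$. Hence $1=x_nu+y_n$ for matrices over $A$, where the entries of $y_n$ have norm at most $dk/n$. So $u$ is left invertible over $\mathcal A$. The involution $\gamma\mapsto\gamma^{-1}$ of $A$ preserves the norm, and the same argument for $u^*$ shows that $u$ is right invertible. This proves the claim.

Let $B=H_1(N,\partial N;\Q\G)$. Proposition \ref{local}, with $\FF=\emptyset$, gives an $a\ge0$ such that $\mathcal A\otimes(B\oplus\Q\G^a)$ has $a+\nu$ generators. (This is trivially true if $\mathcal A=0$.) If $P$ is a presentation matrix for $B\oplus\Q\G^a$, this means that $1=xP+yz$ over $\mathcal A$, where $z$ has $a+\nu$ rows. Taking a late term of representing sequences, we obtain such an identity over $A$ with an error of arbitrarily small norm. Thus $A\otimes(B\oplus\Q\G^a)$ is generated by $a+\nu$ elements together with finitely many elements $1_{U_i}b_i$, where $\sum\mu(U_i)\le1$.

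Put $m=a+1$ and $E_0=\ker\deg$. The module $B\oplus\Q\G^a$ is the quotient of $E_0$ by the $4g$ elements $(s-1,0,\dots,0)$, with $s$ in a basis of $S_\pm$. Lift our generators to $A\otimes E_0$, keeping the factors $1_{U_i}$, and add these $4g$ elements. The module $A\otimes E_0$ consists of the locally constant maps $v:X\to E_0$, with $(\gamma v)(\omega)=\gamma v(\gamma^{-1}\omega)$. Both assertions follow.
\end{proof}

\section{An area inequality for modules}

In this section $\G$ is any torsion-free convex cocompact Kleinian group with non-empty domain of discontinuity $\Omega\subset S^2$, acting on a probability space $(X,\mu)$ by measure preserving maps. Recall that $\Omega$ has full measure and that finitely generated subgroups of $\G$ are convex cocompact. Put $Q=\HH/\G$ and $E=(\Q\G)^m$.

We identify a conformal metric $e^{2u}|dz|^2$ on $S^2$ with $u$, and write $\kappa_u$ and $dA_u$ for its curvature and area form. The difference of two metrics is a function. The values of metrics at a point $z$ can therefore be compared; we call them {\it levels} at $z$.

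Let $\sigma_x$ be the visual metric of $x\in\HH$, of curvature $1$. For $x\ne y$, the function $\sigma_y-\sigma_x$ has exactly two critical points. Both are non-degenerate, with values $\pm d(x,y)$. For $z\in\Omega$ we have $\sigma_{\gamma x}(z)\to-\infty$ as $\gamma\to\infty$.

\begin{defi}
A {\it family} consists of pairs $(v_i,u_i)$, for $i=(\gamma,j)$ in the product of $\G$ with a finite set, where
$$v_i(\omega)=\gamma v_j(\gamma^{-1}\omega),\qquad u_i=\gamma u_j.$$
The maps $v_j:X\to E$ are measurable with finitely many values, and the $u_i$ are pairwise distinct real analytic metrics. We require that each $p\in E$ lie in the span of the $v_i(\omega)$ for a finite set of indices independent of $\omega$.

Given $\omega$, the index $i$ is {\it visible} at $z$ if $v_i\notin\spn\{v_k\mid u_k(z)>u_i(z)\}$. Let $V_j(\omega)\subset S^2$ be the set where $(1,j)$ is visible.
\end{defi}

The next lemma is a limiting form of the Chern--Weil inequality for a holomorphic subbundle.

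\begin{lemm}\label{GB}
Every family satisfies $\sum_j\EE\int_{V_j}\kappa_{u_j}\,dA_{u_j}\ge4\pi m$.
\end{lemm}

\begin{proof}
Add to the family the $m$ orbits of the standard $\Q$-basis of $E$. Give them metrics so small that each new vector lies everywhere in the span of old vectors of higher level. The new indices are never visible, and visibility of the old ones is unchanged. Below, $k$ runs over the new indices, $i$ runs over all indices, and $v_{ik}$ is the $k$-th coordinate of $v_i$.

For $n>0$ put $\mathsf M_{ik}=e^{n(u_i-u_k)}v_{ik}$. This is a $\G$-equivariant field of matrices on $X\times S^2$, with finitely many orbits of non-zero entries. It is uniformly bounded as an operator between $\ell^2$ spaces. It contains an identity block, so $\mathsf H=\mathsf M^*\mathsf M\ge1$. Put $\mathsf L=\mathsf H^{-1}\mathsf M^*$. Then $\mathsf{LM}=1$, and $\mathsf P=\mathsf{ML}$ is the orthogonal projection onto the image of $\mathsf M$.

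Consider the Hilbert space of equivariant matrices of $1$-forms, with
$$\langle \mathsf B,\mathsf B'\rangle=\sum_{\G\text{-orbits of }(a,b)}\EE\int_{S^2}\mathsf B_{ab}\wedge*\mathsf B'_{ab}.$$
This is well defined because $*$ is conformally invariant on $1$-forms. The orbits can be listed by finitely many rows, or by finitely many columns. Consequently, bounded equivariant fields act boundedly on the left and on the right. The two actions commute and respect adjoints.

Define a derivation by $(\delta\mathsf A)_{ab}=d\mathsf A_{ab}-n\mathsf A_{ab}\,d(u_a-u_b)$. Then $\delta\mathsf M=0$, and $\mathsf B=\delta\mathsf M^*$ has entries $\mathsf B_{ki}=2n\mathsf M_{ik}\,d(u_i-u_k)$. For large $c$, the series $\mathsf H^{-1}=c^{-1}\sum_q(1-\mathsf H/c)^q$ converges geometrically, and its termwise derivative converges in the Hilbert norm. Thus the entries of $\mathsf H^{-1}$ lie in $W^{1,2}(S^2)$ for almost all $\omega$, and the Leibniz rule gives $\delta\mathsf L=\mathsf H^{-1}\mathsf B(1-\mathsf P)$.

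Since $d(\mathsf L_{ki}\mathsf M_{ik})=(\delta\mathsf L)_{ki}\mathsf M_{ik}$, integration by parts yields
\begin{align*}
0&\le\frac1{2n}\langle\mathsf H^{-1}\mathsf B(1-\mathsf P),\mathsf B\rangle
=\sum_{\rm orbits}\EE\int d(\mathsf L_{ki}\mathsf M_{ik})\wedge*d(u_i-u_k)\\
&=\sum_{\rm orbits}\EE\int\mathsf L_{ki}\mathsf M_{ik}\,(\kappa_{u_i}dA_{u_i}-\kappa_{u_k}dA_{u_k})\\
&=\sum_{i=(1,j)}\EE\int\mathsf P_{ii}\,\kappa_{u_i}dA_{u_i}-4\pi m .
\end{align*}

It remains to let $n\to\infty$. Fix $z\in\Omega$ at which all the $u_i$ differ; this holds almost everywhere. The number $\mathsf P_{ii}\in[0,1]$ is the supremum of
$$e^{2nu_i(z)}\phi(v_i)^2\Big/\sum_{a}e^{2nu_a(z)}\phi(v_a)^2$$
over the non-zero real linear functionals $\phi$ on $E$ for which the sum converges. If $i$ is invisible, this supremum tends to $0$. Suppose $i$ is visible. Only finitely many vectors have higher level, so there is a finitely supported $\phi$ which vanishes on them and not on $v_i$. Only finitely many $\phi(v_a)$ are non-zero, and hence $\mathsf P_{ii}\to1$. Dominated convergence completes the proof.
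\end{proof}

Now let $v_0$ be the first basis vector of $E$, of degree one, and let $v_1,\dots,v_l$ have values of degree zero. Choose points $o,y_1,\dots,y_l\in\HH$ in distinct orbits. For a parameter $\tau\in\mathbf R$ put
$$u_0=\sigma_o,\qquad u_j=\sigma_{y_j}+\tau\quad(1\le j\le l).$$
Assume that these data define a family, called the {\it initial} family, and that
\begin{equation}\label{count}
\sum_{j=1}^l\mu\{v_j\ne0\}\le m-1+r .
\end{equation}
We shall enlarge this family by a version of Perron's method.

\begin{defi}
A {\it weight} assigns to each $p\in E$ a lower semicontinuous metric $W_p$, with $W_0=+\infty$, so that all the sets $\{p\mid W_p(z)\ge s\}$ are linear subspaces. It is {\it closed} if every smooth metric $u$ with $u<W_p$ on $\{\kappa_u\ge-1\}$ satisfies $u\le W_p$ everywhere.
\end{defi}

If $W$ is closed, then so is $W+a$ for $a\ge0$, since $\kappa_{u-a}=e^{2a}\kappa_u$. The weight
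\begin{equation}\label{barrier}
p\mapsto T+\min_{\gamma\in\supp p}\sigma_{\gamma o}
\end{equation}
is closed for every constant $T$, because $\kappa_u>0$ at a maximum of $u-\sigma_{\gamma o}$.

Choose a sequence of pairs $(p^k,u^k)$, with $p^k\in E$ and $u^k$ real analytic, such that for each $p$ and $k_0$ the metrics $u^k$ with $k\ge k_0$ and $p^k=p$ are $C^2$-dense. By adding small constants, arrange that all their translates differ from each other and from the initial metrics.

We define families inductively, starting from the initial one. The $k$-th family determines, for each $\omega$, the weight
$$W^k_p(z)=\sup\{s\mid p\in\spn\{v_i\mid u_i(z)\ge s\}\}.$$
It is obtained from the preceding family by adding one orbit, with metrics $\gamma u^k$. The vector attached to $\gamma u^k$ is $\gamma p^k$ if
$$\gamma u^k<W^{k-1}_{\gamma p^k}\quad\text{on }\{\kappa_{\gamma u^k}\ge-1\},$$
and is $0$ otherwise. We call the added indices {\it caps}. A cap can be visible only where its curvature is less than $-1$.

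Put $W=\sup_kW^k$. This weight is closed. Indeed, suppose $u<W_p$ on $\{\kappa_u\ge-1\}$. By compactness, $u+\eta<W^k_p$ on $\{\kappa_u\ge-1-\eta\}$ for some $k$ and $\eta>0$. So $p$ is later added with metrics arbitrarily close to $u$, and $W_p\ge u$.

By induction on $k$, the weight $W$ is the least closed weight with $W_{v_i}\ge u_i$ for all initial $i$. It is therefore non-decreasing and $1$-Lipschitz in $\tau$. It is bounded above by \eqref{barrier} for some $T=T(\tau)$, and we may take $T=0$ for $\tau\ll0$. In particular, $\{p\mid W_p(z)\ge s\}$ is finite-dimensional for $z\in\Omega$.

Define
$$f_\tau(\omega,x)=\max_{\deg p=1}\ \min_{z\in S^2}\big(W_p(z)-\sigma_x(z)\big).$$
The maximum exists because, by \eqref{barrier}, the nested subspaces $\{p\mid W_p\ge\sigma_x+c\}$ are finite-dimensional. The function $f_\tau$ is invariant under the diagonal action of $\G$, non-decreasing in $\tau$, and $1$-Lipschitz in $\tau$ and in $x$. Moreover,
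\begin{equation}\label{bounds}
-d(x,\G o)\le f_\tau(\omega,x)\le T-d(x,\G o).
\end{equation}

\begin{prop}\label{area}
For each $L\ge0$ there is a constant $C_L$, depending only on $L$, such that for all $\tau$
$$\int_Q\mu\{\omega\mid -L-1<f_\tau(\omega,x)<-L\}\,dx\le C_L(r+1).$$
\end{prop}

The proof uses two lemmas. Given $\omega$, call a level $s$ at $z$ {\it free} if there is a vector $p$ with $W_p(z)=s$ such that no initial index $i$ and $\lambda\in\Q$ satisfy both $u_i(z)=s$ and $W_{p-\lambda v_i}(z)>s$. Let $\Omega_0$ be a Borel fundamental domain in $\Omega$.

\begin{lemm}\label{free}
$\displaystyle\EE\int_{\Omega_0}\sum_{s\ {\rm free\ at}\ z}e^{2s}\,|dz|^2\le4\pi r$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{GB} to the $k$-th family. By \eqref{count}, the initial indices contribute at most $4\pi(m+r)$. So the expected visible area of the caps, summed over their orbits, is at most $4\pi r$. By equivariance this area equals $\EE\int_{\Omega_0}\sum e^{2u_i}|dz|^2$, where the sum is over all caps visible at $z$.

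Let $s$ be free at a point $z\in\Omega$ where all the metrics differ. Choose $\eta>0$ so small that $[s-\eta,s)$ contains no value $W_p(z)$ and no initial level. By finite-dimensionality, for large $k$ we have at $z$
$$\{W^k>s\}=\{W>s\},\qquad\{W^k>s-\eta\}=\{W\ge s\}.$$
The second space is spanned, modulo the first, by visible vectors with levels in $(s-\eta,s]$. At most one of these is initial, and its level is $s$. Since $s$ is free, one of them is a cap. As $\eta$ is arbitrarily small, the assertion follows from Fatou's lemma.
\end{proof}

Fix $\omega$. A {\it contact} for $p\ne0$ is a triple $(x,z,c)$, with $c\in[-L-1,-L]$, such that $\sigma_x+c\le W_p$ with equality at $z$. The following is an estimate of Aleksandrov--Bakelman--Pucci type.

\begin{lemm}\label{ABP}
For a contact of $p$, the point $x$ is a function $\Psi_p(z,c)$ of $(z,c)$. For Borel subsets $Y$ of its domain,
$$\vol\Psi_p(Y)\le C_L\int_Ye^{2W_p(z)}\,|dz|^2\,dc .$$
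For $z$ outside a null set, $x$ is determined by $(z,c,W_p(z))$ independently of $p$.
\end{lemm}

\begin{proof}
First, $\Delta W_p\le e^{2W_p}$ in the viscosity sense. Otherwise some local smooth metric of curvature less than $-1$ touches $W_p$ from below. Make the contact strict and add a small constant. On a small disc we get a metric of curvature less than $-1$ which exceeds $W_p$ at the centre and is below $W_p$ near the boundary. Extending it to $S^2$, below $W_p$ outside the disc, contradicts closedness.

Let $(x,z,c)$ and $(x',z',c')$ be nearby contacts. Use a coordinate $\zeta$ in which $z=0$ and $\sigma_x=\log\frac2{1+|\zeta|^2}$. Put $q=\sigma_x+c$, $q'=\sigma_{x'}+c'$ and $h=\min(W_p,1)$. Then $h-e^2|\zeta|^2/4$ is superharmonic. Thus $h-q\ge0$ vanishes at $0$ and has Laplacian at most $C$, so its mean over $\{|\zeta|<\rho\}$ is at most $C\rho^2$. The same holds for $h-q'$ on discs about $z'$. For small $\rho\ge|z'|$, the mean of $|q-q'|$ over $\{|\zeta|<\rho\}$ is therefore at most $C\rho^2$. Taylor's formula gives
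$$|(q-q')(0)|+\rho\,|\nabla(q-q')(0)|\le C\rho^2 .$$
If $z'=z$, the same argument works for any $x'$, with a constant depending on $x'$.

The map taking $x'$ to the $1$-jet of $\sigma_{x'}$ at $0$ is a diffeomorphism $\HH\to\mathbf R^3$. Letting $\rho\to0$ with $(z',c')=(z,c)$, we see that $\Psi_p$ is well defined. The set of contacts is compact, so $\Psi_p$ is continuous. Taking $\rho=|z'|$, we then get $d(x,x')\le C(|z'|+|c-c'|)$ for all nearby pairs $(z',c')$ in its domain. Since $e^{W_p(0)}=2e^c$ in this coordinate, the volume estimate follows from the area formula.

Finally, each $W_p$ is locally the sum of a superharmonic function and a smooth one, so it belongs to $W^{1,1}$. At almost every contact point its approximate gradient is $\nabla\sigma_x$. The gradients of $W_p$ and $W_{p'}$ agree almost everywhere on $\{W_p=W_{p'}\}$. As $E$ is countable, the last assertion follows.
\end{proof}

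\begin{proof}[Proof of Proposition \ref{area}]
The points of $Q$ within distance $L+1$ of the image of $o$ have bounded volume. Fix $\omega$, and consider $x$ with $d(x,\G o)>L+1$ and $c=f_\tau(\omega,x)\in(-L-1,-L)$. We claim that almost every such $x$ has a contact $(x,z,c)$ with $z\in\Omega$ at a free level.

By Lemma \ref{ABP}, a null set of points $z$ accounts for a null set of points $x$. So we may assume that every contact point $z$ of $x$, for any $p$, lies in $\Omega$ and is a density point of each set $\{W_p=u_i\}$ containing it. We may also assume that $x$ is not in the orbit of any $y_j$.

Let $p$ realize the maximum defining $f_\tau$, and suppose that none of its contacts with $x$ is at a free level. For each contact point $z$ there are then an initial index $i$ and a scalar $\lambda_i$ with
$$u_i(z)=W_p(z)<W_{p-\lambda_iv_i}(z).$$
Write $u_i=\sigma_y+a$. The function $u_i-\sigma_x-c$ vanishes at $z$ and is non-negative on a set of density one at $z$. So $z$ is a critical point with non-negative Hessian, and it must be the unique minimum of $\sigma_y-\sigma_x$. Hence $d(x,y)=a-c$, and $u_i>\sigma_x+c$ away from $z$.

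The vector $v_i$ is not a translate of $v_0$, since then $d(x,\G o)\le-c<L+1$. So $\deg v_i=0$. Also, $i$ determines $z$, and only finitely many centres $y$ lie at distance $\tau-c$ from $x$. We may therefore form $p'=p-\sum\lambda_iv_i$, summing over all contact points. This vector has degree one and $W_{p'}>\sigma_x+c$ everywhere. By lower semicontinuity this contradicts the maximality of $p$, and the claim follows.

Let $Y_0(\omega)$ be the set of points $x$ having a contact at a free level with $z\in\Omega_0$. By the claim and equivariance, it suffices to bound $\EE\vol Y_0$. Enumerate $E$, and assign each triple $(z,c,W_p(z))$ arising from such a contact to the first $p$ which produces it. Lemma \ref{ABP} gives
$$\vol Y_0\le C_L\int_{\Omega_0}\sum_{s\ \rm free}e^{2s}|dz|^2,$$
and Lemma \ref{free} completes the proof.
\end{proof}

We also need to know where $f_\tau$ eventually becomes large. Say that $x$ is {\it $\eta$-central} for a subgroup $S$ if the limit set of $S$ contains three points at mutual distance at least $\eta$ in the metric $\sigma_x$.

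\begin{lemm}\label{fill}
For each $\eta>0$ there is $L=L(\eta)$ with the following property. Let $S\le\G$ be finitely generated. Suppose that each $(s-1)v_0$, $s\in S$, lies in the span of finitely many initial vectors of degree zero, with indices independent of $\omega$. Then, on any compact set of $\eta$-central points for $S$, we have $f_\tau\ge-L$ for all $\omega$ once $\tau$ is large.
\end{lemm}

\begin{proof}
For each $s\in S$, the hypothesis gives $W_{v_0}\ge\sigma_{so}$ for large $\tau$. Let $x$ be $\eta$-central, with limit points $z_1,z_2,z_3$. Let $\rho$ be the complete hyperbolic metric on their complement. Then $\rho\ge\sigma_x-L+2$ for some $L$ depending only on $\eta$.

A ray to $z_j$ stays within bounded distance of $So$, so $\sup_s\sigma_{so}(\zeta)\ge-\log|\zeta-z_j|-O(1)$ near $z_j$. On the other hand, $\rho(\zeta)+\log|\zeta-z_j|\to-\infty$. Thus $\sup_s\sigma_{so}>\rho$ near the three points.

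Truncate the function $\rho-1-\sigma_x$ smoothly at a large value. This gives a smooth metric $u$ with $\sigma_x-L+1\le u\le\rho-1$, of curvature $-e^2$ outside three small closed discs on which $u<\sup_s\sigma_{so}$. By compactness, $u<W_{v_0}$ on these discs for large $\tau$. Closedness gives $W_{v_0}\ge u$, so $f_\tau(\omega,x)\ge-L+1$. The Lipschitz property gives the assertion on compact sets.
\end{proof}

\section{Upper bounds for the genus of the fibres}

We return to $\G=\pi_1N$. Compress $\partial N$ as far as possible. This expresses $N$ as the union of a compression body with at most $Cg$ handles and manifolds $P_1,\dots,P_q$, where possibly $q=0$. Each $P_i$ is irreducible and atoroidal, with connected incompressible boundary of genus at least two. The sum of these genera is at most $2g$, and $\G$ is the free product of the $\pi_1P_i$ and a free group.

\begin{prop}\label{width}
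Each $P=P_i$ has a handle decomposition relative to $\partial P$ in which every level surface has total Betti number at most $Cw$.
\end{prop}

\begin{proof}
{\bf 1. The geometry.} By Thurston's hyperbolization theorem and the Ahlfors--Bers theory, $P$ has a convex cocompact structure with any prescribed conformal boundary. Choose this boundary to be a cyclic cover of a fixed genus two surface, dual to a fixed non-separating curve. Each of its points lies on two non-commuting loops of bounded length. Since $\partial P$ is incompressible, the nearest point retraction onto the boundary of the convex core is Lipschitz with a universal constant \cite{EM}. By the Margulis lemma, the injectivity radius has a universal lower bound within distance $3$ of the boundary of the core.

Identify $P$ with a smoothing of the $1$-neighborhood of the core. Remove Margulis tubes about the geodesics shorter than a small universal constant, and call the result $P^\flat$. Its curvature, second fundamental form, injectivity radius and collar width have universal bounds. Such a manifold has a triangulation whose simplices are uniformly bilipschitz to a standard simplex \cite{Bo}. Fix one.

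By Klein combination, extend the action of the free factor $\pi_1P$ to a convex cocompact action of $\G$ with $\Omega\ne\emptyset$. Placing the other factors far enough away, we may assume that the $3$-neighborhood of the core of $P$ embeds in $Q=\HH/\G$.

Let $Z_\pm\subset\HH$ be the set of points whose unit ball lies in the convex hull of the limit set of $S_\pm$. The image $Z$ of $Z_+\cup Z_-$ in $Q$ is compact. For a universal $\eta$, every point of $Z_\pm$ is $\eta$-central for $S_\pm$, because the hull of two small visual discs contains no unit ball about the viewpoint. The limit set of $\pi_1P$ is connected. So, after decreasing $\eta$, every point within distance $2$ of its hull is $\eta$-central for $\pi_1P$. Fix $L=L(\eta)$ from Lemma \ref{fill}.

{\bf 2. Two families of functions.} Apply Section 4 to the vectors of Proposition \ref{random}, with $r=\nu+4g+1$, and put
$$F_\tau=\min\big(1,\max(0,f_\tau+L+1)\big),\qquad\bar F_\tau=\EE F_\tau .$$
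The function $\bar F_\tau$ descends to $Q$. By Lemma \ref{fill}, it equals $1$ on $P$ for large $\tau$. By Proposition \ref{area},
\begin{equation}\label{energy}
\int_Q\EE\big(F_\tau(1-F_\tau)+|\nabla F_\tau|^2\big)\le Cw .
\end{equation}

Apply the same construction with $X$ a point, $m=1$, and the $4g$ vectors $s-1$, for $s$ in a basis of $S_\pm$. This gives functions $F'_\tau$ on $Q$ with $\vol\{0<F'_\tau<1\}\le Cg$. By Lemma \ref{fill}, $F'_{\tau_1}=1$ on $Z$ for some $\tau_1$.

{\bf 3. The variance.} We claim that
\begin{equation}\label{var}
\int_{Q\setminus Z}\operatorname{Var}F_\tau\le Cw .
\end{equation}
Use the orthogonal decomposition of $L^2$ of a product space to write $F_\tau=\sum_JF_J$, where $J$ runs over finite sets of coordinates of $X$. For a coordinate $c$, define $h_c\ge0$ by
$$h_c(x)^2=\sum_{J\ni c}|J|^{-1}\,\EE F_J(\cdot,x)^2 .$$
Then $h_{\gamma c}(\gamma x)=h_c(x)$, and
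$$\sum_ch_c^2=\operatorname{Var}F_\tau,\qquad\sum_c|\nabla h_c|^2\le\EE|\nabla F_\tau|^2 .$$
The variance has compact support in $Q$ by \eqref{bounds}. So the function $h_c$ for the coset $c=S_\pm$ belongs to $W^{1,2}(\HH/S_\pm)$. Unfolding the sums over cosets, we see that \eqref{var} follows from \eqref{energy} and the inequality
\begin{equation}\label{hardy}
\int_{(\HH\setminus Z_\pm)/S_\pm}h^2\le C\int_{\HH/S_\pm}|\nabla h|^2,\qquad h\in W^{1,2}(\HH/S_\pm).
\end{equation}

To prove \eqref{hardy}, let $\chi(a)=0$ for $a\le-1$ and $\chi'(a)=\cosh^{-2}a\int_{-1}^a\cosh^2b\,db$ for $a\ge-1$. The derivative $\chi'$ is bounded. For a half-space $\Pi$ containing the hull, let $d_\Pi$ be the signed distance to its boundary, positive outside. Since $\Delta d_\Pi=2\tanh d_\Pi$, the Laplacian of $\chi(d_\Pi)$ is the indicator function of $\{d_\Pi>-1\}$.

The supremum $\beta$ of these functions is $S_\pm$-invariant and subharmonic. It vanishes on $Z_\pm$, and satisfies $\Delta\beta\ge1$ and $|\nabla\beta|\le C$ on the complement. Integrating $h^2\Delta\beta$ by parts for compactly supported $h$ gives $\int h^2\le C\int|h|\,|\nabla h|$, both integrals being over the complement of $Z_\pm$. The Cauchy--Schwarz inequality and density give \eqref{hardy}.

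{\bf 4. A sweepout.} We have $\bar F_\tau(1-\bar F_\tau)=\EE(F_\tau(1-F_\tau))+\operatorname{Var}F_\tau$. So the part of $\{\frac14<\bar F_\tau<\frac34\}$ outside $Z$ has volume at most $Cw$.

By \eqref{bounds}, for $\tau\ll0$ the functions $F'_\tau$ and $\bar F_\tau$ coincide and are supported in a ball of radius $L+1$. Increase linearly from $0$ to this function, then follow $F'_\tau$ up to $\tau_1$, and then follow $\max(F'_{\tau_1},\bar F_\tau)$. We obtain a continuous non-decreasing path of $1$-Lipschitz functions $\varphi_a$, $0\le a\le1$, on $Q$ such that
$$\varphi_0=0,\qquad\varphi_1|_P=1,\qquad\vol\{\tfrac14<\varphi_a<\tfrac34\}\le Cw .$$

{\bf 5. Handles.} Order the tetrahedra of $P^\flat$ by the first time at which $\varphi_a=\frac12$ at their barycentres. Consider an initial segment of this order, and let $a$ be the time of its last member. Call a tetrahedron {\it active} if it touches one on the other side of the division. Near each active tetrahedron there is a point of $P^\flat$ where $\varphi_a=\frac12$. The open ball of radius $\frac14$ about this point lies in $\{\frac14<\varphi_a<\frac34\}$. By bounded geometry there are at most $Cw$ active tetrahedra.

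We now pass to handles as in \cite{HSW}. Start from $\partial P$ and add the tetrahedra in order, adding each removed tube just before the first tetrahedron which meets it. Take regular neighborhoods. Each step attaches a bounded number of handles.

Away from the active tetrahedra, the frontier is parallel to the uncovered parts of $\partial P$ and of the boundaries of the added tubes. An added tube which is not completely covered meets an active tetrahedron. The frontier thus consists of at most $Cw$ cells together with subsurfaces whose total genus and number of boundary circles are at most $Cw$. Its total Betti number is at most $Cw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Regard $N$ as a cobordism from $R_-$ to $R_+$. A collar of $\partial N$ is a cobordism from $R_-$ to the union of $R_+$ and a parallel copy of $\partial N$, and has a decomposition with at most $Cg$ handles. Attach these handles, then those of the compression body, and then those of $P_1,\dots,P_q$ in turn. All level surfaces have total genus at most $Cw$. The corresponding Morse function $N\to[0,1]$ closes up to a regular Morse map.
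\end{proof}

\section{Upper bounds for the Morse--Novikov number}

\begin{prop}\label{pieces}
There is a family $\FF$ of $n\ge0$ disjoint, pairwise non-parallel, closed incompressible surfaces in $N$, each of genus at most $Cw$, such that the dual tree has valence at most $Cw$ and
$$\MN(K)\le C\,(g+\nu)(n+1).$$
\end{prop}

\begin{proof}
Put each $(P_i,\partial P_i)$ in thin position \cite{ST,SSS}. This does not increase the largest complexity of a level surface, and it makes the thin levels incompressible. By Proposition \ref{width}, the thin levels cut $P_i$ into pieces of Heegaard genus at most $Cw$.

Let $\FF$ consist of the surfaces $\partial P_i$ and one representative of each other parallelism class of components of thin levels. Discarding parallel copies only adds collars to the remaining pieces. So each piece of $P_i$ still has Heegaard genus at most $Cw$, and its boundary has total genus at most $Cw$. This bounds the valence.

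Moving a boundary component from one side of a cobordism to the other costs at most $C$ times its genus in handles. So each piece has a decomposition with at most $Cw$ handles relative to its outer boundary component. Assemble these decompositions as in the proof of Theorem \ref{A}.
\end{proof}

It remains to bound $n$. For the rank of a group this would be a question of acylindrical accessibility \cite{We}. We shall use Proposition \ref{local} again. Assume that $S^3\setminus K$ has no closed geodesic shorter than $\varepsilon$, where $\varepsilon$ is less than the Margulis constant.

\begin{lemm}\label{acyl}
There is $k=k(w,\varepsilon)$ such that two members of $\FF$ separated by at least $k$ others carry no essential loops which are freely homotopic in $N$.
\end{lemm}

\begin{proof}
Suppose two members carry such loops. By the annulus theorem they are joined by an embedded essential annulus. So all members separating them contain essential simple curves in one free homotopy class $c$. Represent each of these surfaces by a pleated surface which maps $c$ to its geodesic, or which is noded along $c$ if $c$ is parabolic. The areas are at most $Cw$.

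Let $M_0$ be the $\varepsilon$-thick part of $S^3\setminus K$; it is homeomorphic to $M$. At points mapping into $M_0$, the pleated surfaces have injectivity radius bounded below in terms of $\varepsilon$. By the area bound, each such point maps within bounded distance of $\partial M_0$ or of a fixed point of the geodesic $c$. Here and below, bounds depend only on $w$ and $\varepsilon$.

On the maximal cusp, the meridian has length at most $6$ and the longitude has length at most $6(2g-1)$ \cite{Ag}. So $\partial M_0$ has bounded diameter. Triangulate $M_0$ with bounded geometry. All our surfaces are then homotopic into one subcomplex $Y$ with a bounded number of simplices.

Choose a metric on $M_0$ which is a product near the boundary, and multiply it by a very large factor outside a small neighborhood of $Y$. Least area representatives of our surfaces are embedded and disjoint \cite{FHS}, and are isotopic to the original surfaces. Their areas are bounded independently of the factor. By the monotonicity formula they lie in a regular neighborhood of $Y$. After normalization they meet a bounded number of tetrahedra. They are pairwise non-parallel, so the Kneser--Haken argument bounds their number.
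\end{proof}

\begin{lemm}\label{nonzero}
Let $V\subset N$ be bounded by two members of $\FF$, with groups $S_1,S_2\le\pi=\pi_1V$. Suppose that a third member $\Sigma$ separates them and carries no essential loop homotopic in $V$ into $\partial V$. Let $A\subset D(\pi)$ be the subring generated by $\Q\pi$, $D(S_1)$ and $D(S_2)$. Then $H_1(V,\partial V;A)\ne0$.
\end{lemm}

\begin{proof}
Choose a Conradian right order on $\pi$, and let $\Q((\pi))$ be the space of formal series with well-ordered support. By Gr\"ater's theorem \cite{Gr}, right multiplication by $\Q\pi$ on this space extends to an action of the Hughes-free division ring $D(\pi)$.

Restriction of a series to a coset $\gamma S_j$ commutes with $\Q S_j$, hence with $D(S_j)$. So $\supp(fa)\subset(\supp f)S_j$ for $a\in D(S_j)$. For $a\in A$, the series $1\cdot a=\sum a_\gamma\gamma$ is therefore supported in finitely many sets of the form
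\begin{equation}\label{prod}
\gamma_0S_{j_1}\gamma_1\cdots S_{j_l}\gamma_l .
\end{equation}

The group $\pi$ and its subgroups $S_1$, $S_2$ and $H=\pi_1\Sigma$ are convex cocompact, being finitely generated subgroups of the Kleinian group $\G$. So $\pi$ is word hyperbolic and the three subgroups are quasiconvex. Since $H$ meets every conjugate of $S_j$ trivially, the nearest point projections of the cosets $\gamma S_j$ to $H$ have uniformly bounded diameter. By induction on $l$, each set \eqref{prod} has bounded projection. It therefore meets any bounded neighborhood of $H$ in a finite set.

Let $\theta$ be the relative cellular $1$-cocycle on the universal cover of $V$ given by intersection with the $H$-invariant lift of $\Sigma$. For an edge $e$, the elements $\gamma$ with $\theta(\gamma e)\ne0$ lie in a bounded neighborhood of $H$. Hence
$$a\otimes e\mapsto\sum_\gamma a_\gamma\,\theta(\gamma e)$$
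is a finite sum, and defines a $\Q$-linear functional on $C_1(V,\partial V;A)$. It vanishes on boundaries. It takes the value $\pm1$ on a suitable lift of an arc joining the two components of $\partial V$ and crossing $\Sigma$ once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\FF$ from Proposition \ref{pieces} and $k$ from Lemma \ref{acyl}, and put $\ell=(\nu+1)(2k+2)$. Root the dual tree at the piece containing $\partial N$. Suppose that some path descending from the root crosses $\ell+1$ surfaces $\Sigma_0,\dots,\Sigma_\ell$.

Cut $N$ along those $\Sigma_j$ whose index is divisible by $2k+2$. Each of the $\nu+1$ pieces between consecutive cuts satisfies the hypotheses of Lemma \ref{nonzero}, with $\Sigma$ its middle surface. Assign to it the ring of that lemma. This ring lies in a division ring, so the piece contributes at least $1$ to the sum in Proposition \ref{local}. Assign to the other two pieces the division rings of their groups; their contributions are non-negative. We obtain $\nu+1\le\nu$, a contradiction.

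Thus the tree has depth at most $\ell$ and valence at most $Cw$, so $n\le(Cw)^{\ell+1}$. Proposition \ref{pieces} gives $\MN(K)\le(Cw)^{\ell+2}$, which depends only on $\nu$, $g$ and $\varepsilon$. The lower bound is \eqref{nov}.
\end{proof}

\section{A conjecture}

The hypothesis on short geodesics was used only in Lemma \ref{acyl}, to exclude an annulus crossing many non-parallel surfaces. The genus enters more seriously: our estimates control a whole level surface, and not just its excess over the Seifert surface. We expect that neither restriction is necessary.

\begin{conj}
There is a universal constant $C$ such that $\MN(K)\le C\,\nu(K)$ for every knot $K$.
\end{conj}

We also do not know whether Theorem \ref{B} holds with $\nu(K)$ replaced by the supremum of the twisted estimates of \cite{GP}. That would be a quantitative form of the theorem of Friedl and Vidussi.

\end{document}
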